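\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\e}{{\rm e}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cG}{{\cal G}}
\newcommand{\odd}{\sum_{n\ {\rm odd}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Thermal Attraction and Deconfinement of\\ Many Fuzzy Membranes in PP-Wave Matrix Model}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip
We study any number of fuzzy spheres on supersymmetric circular orbits in the pp-wave matrix model at finite temperature. We work in the large $\mu$ limit and impose Gauss's law exactly. We prove that every pair of spheres attracts, for all sizes, positions and temperatures. For orbits in a common plane, each force is strengthened by heating, by enlarging all the spheres and by adding other spheres. The free energy is then that of an XY ferromagnet plus polylogarithms, with an explicit relative error bound that does not depend on the number of spheres. For two spheres this gives a closed formula, which replaces the dilogarithm proposed by Shin and Yoshida. Finally, we show that a square lattice of large spheres has a deconfinement transition of Berezinskii--Kosterlitz--Thouless type.

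\section{Introduction and Summary}

Matrix quantum mechanics with sixteen supercharges is conjectured to define M-theory in the light-cone frame \cite{BFSS}. Branes appear in it as blocks of the matrices, and their interactions come from integrating out the off-diagonal blocks.

The thermal states of these models describe black holes at strong coupling \cite{KLL,CGPS}. At weak coupling one can ask a simpler question. Supersymmetric branes exert no force on each other at zero temperature. What force appears when they are heated?

The pp-wave matrix model \cite{BMN} is a good setting for this question, since it has spherical membranes at finite matrix size and a weak coupling limit. Its action is
\begin{align}
S=\int\! dt\,{\rm Tr}\Big[&\frac12(D_tX^I)^2+\frac14[X^I,X^J]^2-\frac12\Big(\frac\mu3\Big)^2(X^i)^2-\frac12\Big(\frac\mu6\Big)^2(X^a)^2-\frac{i\mu}{3}\epsilon^{ijk}X^iX^jX^k\nonumber\\
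&+i\Theta^\dagger D_t\Theta-\Theta^\dagger\gamma^I[\Theta,X^I]-\frac{i\mu}{4}\Theta^\dagger\gamma^{123}\Theta\Big]\,,\label{action}
\end{align}
where $D_t=\partial_t-i[A,\ \ ]$, $i=1,2,3$, $a=4,\dots,9$ and $I=(i,a)$. We measure $X$, $1/t$ and the temperature $T=1/\beta$ in units of $\mu/6$. The action is then $(\mu/6)^3$ times its form at $\mu=6$, so the one-loop approximation is exact for $\mu\to\infty$ \cite{DSR}. This limit is taken first throughout. Our distances, temperatures and free energies are six times those of \cite{SY}.

Shin and Yoshida showed that a fuzzy sphere circling another one feels no force at $T=0$ \cite{flat}. They then heated this system \cite{SY}. Their plots indicated an attraction that grows with the temperature and the matrix size. For large matrices and $T\ll1/r$ they proposed, in our units,
\begin{equation}
F_{\rm SY}=-4T^2r\,{\rm Li}_2(\e^{-2\beta r})\,.\label{FSY}
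\end{equation}
The gauge field moduli, which impose Gauss's law, were set to zero there. Kawahara, Nishimura and Yoshida \cite{KNY} pointed out this omission and included the moduli for static concentric spheres, extending \cite{FSS}. For two D0-branes in flat space, Ambj{\o}rn, Makeenko and Semenoff \cite{AMS} had already integrated over the moduli and found an attraction. The analogous potential of ${\cal N}=4$ Yang--Mills theory on $S^3$ near critical chemical potential was studied in \cite{YY,HKNW}. In \cite{HKNW} it is minimized with respect to the moduli.

In this paper we treat $K$ separated spheres of arbitrary sizes and integrate over all the moduli. Our results are the following.
\begin{enumerate}
\item For all circular orbits of the form (\ref{bg}) below, in the full six-dimensional transverse space, the force between each pair is strictly attractive.
\item For coplanar orbits the forces are monotone in the temperature, in the size of the spheres and in the set of spheres present. The total binding is at least the sum of the two-body bindings.
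\item For coplanar orbits we reduce the free energy to an XY model, with an explicit error bound. For two spheres with $N_1,N_2\to\infty$ and $E=\sqrt{r^2+(N_1-N_2)^2}$ the result is
\begin{equation}
\begin{split}
F&\simeq-16T^2\big[E\chi_2(\e^{-\beta E})+T\chi_3(\e^{-\beta E})\big]+T\big[\bar y-\ln I_0(\bar y)\big]\,,\\
\bar y&=16T(E+T)\e^{-\beta E}\,.
\end{split}\label{main}
\end{equation}
Here $\chi_s(x)=\frac12[{\rm Li}_s(x)-{\rm Li}_s(-x)]$ and $I_0$ is the modified Bessel function. For fixed $N_1-N_2\neq0$ the relative error is $O(\ln T/T^2)$ at high temperature, uniformly in $r$. It also vanishes as $r\to\infty$ at any fixed $T$. By contrast, (\ref{FSY}) is not the asymptotic form even in its stated region.
\item On a square lattice of large spheres with large spacing $D$, Polyakov loop correlations change from exponential to power-law decay at $D/T=2\ln D-\ln\ln D+O(1)$.
\end{enumerate}
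The observation behind items 2--4 is that supersymmetry makes the effective action of the moduli ferromagnetic. Classical inequalities of statistical mechanics then apply.

The paper has two further sections. Section 2 derives the spectrum and the integral over the moduli. Section 3 derives the four results.

\section{One-Loop Exact Free Energy with Gauge Field Moduli}

Let $J^i_{(u)}$, $u=1,\dots,K$, be irreducible $SU(2)$ generators of dimension $N_u$. Let $\zeta_u\in{\mathbb C}^3$ be distinct points. We expand around the classical solution
\begin{equation}
B^i=2\bigoplus_u J^i_{(u)}\,,\qquad B^{2\alpha+2}+iB^{2\alpha+3}=\e^{it}\bigoplus_u\zeta_u^\alpha\,{\bf 1}_{N_u}\quad(\alpha=1,2,3)\,.\label{bg}
\end{equation}
It is static in the co-rotating frame, so the thermal ensemble is ${\rm Tr}\,\e^{-\beta(H-J)}$. We distinguish two cases.
\begin{itemize}
\item \emph{Planar:} $\zeta_u^2=\zeta_u^3=0$ and $J=J_{45}$. The system of \cite{SY} is the case $K=2$.
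\item \emph{General:} the $\zeta_u$ are arbitrary and $J=J_{45}+J_{67}+J_{89}$.
\end{itemize}
As in \cite{SY}, the positions are held fixed. The free energy $F$ is their effective potential, and by force we mean minus its gradient.

The background leaves $U(1)^K$ unbroken, whether or not the $N_u$ are equal. Hence there are $K$ holonomies $\theta_u$ around the thermal circle, to be integrated with the Haar measure. The diagonal blocks depend on neither $\zeta$ nor $\theta$, and we drop them. At quadratic order the off-diagonal blocks decouple from one another. For a pair $p=\{u,v\}$ we write $r_p=|\zeta_u-\zeta_v|$ and $\theta_p=\theta_u-\theta_v$, and we often omit the label $p$.

The spectrum of one block goes back to \cite{DSR,flat}. We rederive it because the exact multiplicities are essential here. Consider first the planar case. The relative position is $(b^4,b^5)=r(\cos t,\sin t)$. On $N_u\times N_v$ matrices define $\cL^i\Phi=J^i_{(u)}\Phi-\Phi J^i_{(v)}$. Its spin $L$ takes once each of the values
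\begin{equation}
L=\tfrac12k_-,\ \tfrac12k_-+1,\ \dots,\ \tfrac12k_+-1\,,\qquad k_-=|N_u-N_v|\,,\quad k_+=N_u+N_v\,.\label{range}
\end{equation}
Every physical frequency will have the form
\[
E_k=\sqrt{r^2+k^2}\,.
\]

\paragraph{Bosons.} Let $\Phi^0,\Phi^I$ be the blocks of the fluctuations of $A,X^I$, and put $\Lambda=r^2+4\cL^2$. In the background field gauge their Lagrangian is the trace of
\begin{align*}
&|\dot\Phi^I|^2-\Phi^{I\dagger}\Lambda\Phi^I-|\dot\Phi^0|^2+\Phi^{0\dagger}\Lambda\Phi^0-|\Phi^a|^2-4|\Phi^i|^2\\
&\qquad+4i\epsilon^{ijk}\Phi^{i\dagger}\cL^k\Phi^j+2i\dot b^a(\Phi^{0\dagger}\Phi^a-\Phi^{a\dagger}\Phi^0)\,.
\end{align*}
Take the time dependence $\e^{-i\omega t}$ in the rotating frame, and set $\Delta=\omega^2-r^2-4L(L+1)$.

The four fields $\Phi^6,\dots,\Phi^9$ have the kernel $\Delta-1=\omega^2-E_{2L+1}^2$.

The $\Phi^i$ have the kernel $\Delta-4-4S\cdot\cL$, where $S$ is the spin-one generator. For total spin $L+1$, $L$ and $L-1$ it equals $\omega^2-E_{2L+2}^2$, $\Delta$ and $\omega^2-E_{2L}^2$, respectively.

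The field $\Phi^0$ mixes with the radial and tangential components of $(\Phi^4,\Phi^5)$. As in the four-dimensional problem \cite{HKNW}, the determinant factorizes:
\[
\det\begin{pmatrix}-\Delta&0&2ir\\0&\Delta&-2i\omega\\-2ir&2i\omega&\Delta\end{pmatrix}
=-\Delta\big[\Delta^2-4(\omega^2-r^2)\big]=-\Delta\,(\omega^2-E_{2L}^2)(\omega^2-E_{2L+2}^2)\,.
\]
The ghosts cancel two factors of $\Delta$, each of spin $L$. For $L=0$ the $\Phi^i$ contain only total spin one. In that case $\omega^2-E_0^2=\Delta$, and this factor is cancelled instead.

\paragraph{Fermions.} Put $\Gamma=i\gamma^{123}$, $\sigma^i=-\Gamma\gamma^i$ and $s=i\Gamma\gamma^{45}$. The $\sigma^i$ obey the Pauli algebra, and $\Gamma^2=s^2=1$. The matrices $\sigma^i$ and $s$ commute with each other and with $\Gamma$ and $\gamma^4$. After the rotation by $\e^{-t\gamma^{45}/2}$, the one-particle Hamiltonian of the block is
\[
h=\Gamma\Big(2\sigma\cdot\cL+\frac{3+s}{2}\Big)-r\gamma^4\,,\qquad h^2=r^2+\Big(2\sigma\cdot\cL+\frac{3+s}{2}\Big)^2\,.
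\]
For total spin $j=L+\frac12$ we have $\sigma\cdot\cL=L$, which gives $k=2L+1$ or $2L+2$. For $j=L-\frac12$ we have $\sigma\cdot\cL=-L-1$, which gives $k=2L+1$ or $2L$. The matrix $\gamma^6$ reverses $s$ and commutes with $\sigma^i$, so each $(j,s)$ contains $4(2j+1)$ states. The matrix $\Gamma\gamma^4$ anticommutes with $h$ and preserves $(j,s)$, so half of these have positive frequency.

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\hline
$k$ & Bosons & Fermions & Common value\\ \hline
$2L$ & $(2L-1)+(2L+1)$ & $2(2L)$ & $2k$\\
$2L+1$ & $4(2L+1)$ & $2(2L)+2(2L+2)$ & $4k$\\
$2L+2$ & $(2L+3)+(2L+1)$ & $2(2L+2)$ & $2k$\\ \hline
\end{tabular}
\caption{Number of physical modes of frequency $E_k$ coming from spin $L$.}\label{tab}
\end{table}

The counting is collected in Table~\ref{tab}. Summing over (\ref{range}), bosons and fermions have the same multiplicity at every level:
\begin{equation}
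d_k=4k\quad(k_-<k<k_+)\,,\qquad d_{k_\pm}=2k_\pm\,,\qquad \sum_kd_k=8N_uN_v\,.\label{dk}
\end{equation}
Only levels with $k\ge1$ occur. The table in \cite{SY} omits the bosonic multiplet of spin $\frac12k_--1$. It is present in Table 2 of \cite{KNY}.

At finite temperature $\omega=i(2\pi n+\theta)/\beta$, with $n$ an integer for bosons and ghosts and a half-integer for fermions. The above cancellations are identities in $\omega$, so they persist. The product of $E_k^2-\omega^2$ over $n$ is proportional to $\e^{\beta E_k}|1\mp\e^{-\beta E_k+i\theta}|^2$, with the upper sign for bosons. The zero-point factors cancel by (\ref{dk}), and we obtain
\begin{gather}
Z=\e^{-\beta F}=\int\prod_u\frac{d\theta_u}{2\pi}\,\exp\sum_pW_p(\theta_p)\,,\label{Z}\\
W(\theta)=\sum_k2d_k\ln\left|\frac{1+\e^{-\beta E_k+i\theta}}{1-\e^{-\beta E_k+i\theta}}\right|=4\odd\frac{w_n}{n}\cos n\theta\,,\qquad w_n=\sum_kd_k\,\e^{-n\beta E_k}\,.\label{W}
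\end{gather}
From here on $n$ is a positive integer. The even harmonics have cancelled, and all the remaining ones have positive coefficients. For $N_u=1$ and $E_k\to r$, (\ref{Z}) reduces to the D0-brane formula of \cite{AMS}.

In the general case, a $U(3)$ rotation commutes with $J$ and brings $\zeta_u-\zeta_v$ to $(r,0,0)$. The quadratic action of this block is then the planar one with an additional chemical potential for $J_{67}+J_{89}$. On the modes this charge has eigenvalues $q=0,\pm1$. It is traceless on each level, since the levels are $SO(4)$ representations. The vacuum energy therefore stays zero, and the oscillator energies become $E_k-q$. They are positive because $r>0$ and $k\ge1$.

\section{Free Energy of Many-Membrane Interaction}

We first determine the sign and the monotonicity of the forces. We then evaluate $F$ for large membranes and apply the estimates to a lattice of membranes.

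\subsection{Exact Study of the Force}

Each oscillator of the pair $\{u,v\}$ is a string from $u$ to $v$ or from $v$ to $u$. The integral over the holonomies keeps those Fock states in which as many strings enter each sphere as leave it. In both the planar and the general case, therefore,
\begin{equation}
Z=\sum_{\rm neutral\ states}\ \prod_m\e^{-\beta\nu_m(E_m-q_m)}\,.\label{Fock}
\end{equation}
Here $m$ labels the oscillators, $\nu_m$ is the occupation number, and $q_m=0$ in the planar case. The set of states does not depend on the positions. Differentiation gives
\[
\kappa_p\equiv\frac1{r_p}\frac{\partial F}{\partial r_p}=\sum_{m\in p}\frac{\av{\nu_m}}{E_m}>0\,.
\]
The inequality is strict because a string together with its reverse is neutral. Moreover, for $b>0$,
\[
\e^{-b\sqrt{r^2+k^2}}=\int_0^\infty\frac{b\,d\tau}{2\sqrt{\pi\tau^3}}\,\e^{-b^2/4\tau}\,\e^{-\tau(r^2+k^2)}\,.
\]
Thus $Z$ is a positive superposition of the Gaussians $\exp(-\sum_p\tau_pr_p^2)$. By H\"older's inequality $\ln Z$ is convex in the variables $r_p^2$. Finally, the derivative of $F$ under a dilatation of the configuration is $\sum_p\kappa_pr_p^2>0$. We have shown the following.

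\medskip\noindent
{\bf Result 1.} {\it For all $K\ge2$, all sizes, all distinct $\zeta_u\in{\mathbb C}^3$ and all $T>0$, the force on the sphere $u$ is $\sum_{v\ne u}\kappa_{uv}(\zeta_v-\zeta_u)$ with every $\kappa_{uv}>0$. The free energy is jointly concave in the squared distances. No configuration of distinct points is stationary.}
\medskip

From now on we consider the planar case. The coefficient $\kappa_p$ depends on all the spheres, and (\ref{Fock}) does not show how. For this we use Ginibre's inequality \cite{Ginibre}. It concerns a weight $\exp\sum_{m\in{\mathbb Z}^K}g_m\cos(m\cdot\theta)$ with summable couplings $g_m\ge0$. It states that every $\av{\cos(m\cdot\theta)}$ is non-negative and is a non-decreasing function of every coupling.

By (\ref{W}) our weight has this form, and
\begin{equation}
\kappa_p=4\odd\Big(\sum_k\frac{d_k}{E_k}\,\e^{-n\beta E_k}\Big)\av{\cos n\theta_p}\,.\label{kappa}
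\end{equation}
Consider raising $T$, reducing any one distance, adding a sphere, or replacing every $N_u$ by $N_u+1$. The last operation fixes $k_-$ and raises $k_+$. None of these operations decreases any $w_n$ or the bracket in (\ref{kappa}). Hence none decreases $\kappa_p$ or $\ln Z$.

Switching off all pairs except $p$ bounds $\av{\cos n\theta_p}$ below by its two-body value. To compare free energies, multiply all the $W_p$ by $\xi\in[0,1]$. Then $\partial_\xi\ln Z=\sum_p\av{W_p}$, and each term is at least its two-body value. Bounds in the other direction follow from $\cos n\theta\le1$. This gives our second result.

\medskip\noindent
{\bf Result 2.} {\it In the planar case every $\kappa_p$, and also $-F$, is non-decreasing under each of the four operations above. Let the superscript $(2)$ refer to an isolated pair, and $(0)$ to a pair with its holonomy set to zero. Then}
\[
\kappa_p^{(2)}\le\kappa_p\le\kappa_p^{(0)}\,,\qquad \sum_pF_p^{(0)}\le F\le\sum_pF^{(2)}_p<0\,.
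\]

This proves the trends seen numerically in \cite{SY}, with Gauss's law included and for any number of spheres. It also shows that a third membrane never screens the force between two others.

\subsection{Analytic Form of the Free Energy for Large Membranes}

For each pair put $E_\pm=E_{k_\pm}$ and $x=\e^{-\beta E_-}$, and define
\begin{equation}
M=\int_{E_-}^{E_+}\!E\,\e^{-\beta(E-E_-)}dE\,,\qquad \lambda=5+\frac{\beta k_-^2}{E_-}\,,\qquad \ell=1+\ln\Big(1+\frac T{E_-}\Big)\,.
\end{equation}
The quantity $M$ measures the number of thermally accessible modes. It equals $T(E_-+T)$ for $k_+=\infty$, a value that is allowed below. It tends to $2N_uN_v$ as $T\to\infty$ at finite $k_+$. Our small parameter is
\begin{equation}
\eta=\max_p\frac{\lambda_p\ell_p}{M_p}\,.\label{eta}
\end{equation}

We separate the first harmonic of $W$ by writing $y=4w_1$, $P=W(0)$ and $R=P-y$. We also introduce the XY partition function
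\[
Z_{\rm XY}(y)=\int\prod_u\frac{d\theta_u}{2\pi}\,\exp\sum_py_p\cos\theta_p\,.
\]
In this model Ginibre's inequality gives $\av{\cos\theta_p}\ge I_1(y_p)/I_0(y_p)$. Amos's bound \cite{Amos} gives
\begin{equation}
\frac{I_1(y)}{I_0(y)}\ge\frac{y}{1+\sqrt{1+y^2}}\ge\max\Big\{1-\frac1y\,,\ \frac y{2+y}\Big\}\,.\label{amos}
\end{equation}
Integrating along the ray from zero coupling, we find
\begin{equation}
\ln Z_{\rm XY}(y)\ge\sum_p\ln I_0(y_p)\ge\sum_p\frac{y_p^2}{4+2y_p}\,.\label{lower}
\end{equation}
We will also use the elementary bounds
\[
\frac1{1-x^2}\le1+\frac{T}{2E_-}\,,\qquad -\ln(1-x)\le\ell-1\,,\qquad {\rm artanh}\,x\le\frac\ell2\,,
\]
which follow from $(1-\e^{-b})^{-1}\le1+1/b$.

\paragraph{Higher harmonics.} Since $0\le1-\cos n\theta\le n^2(1-\cos\theta)$, we have
\[
P-y^*(1-\cos\theta)\le W(\theta)\le P-y(1-\cos\theta)\,,\qquad y^*=4\odd nw_n\,.
\]
Put $g(y)=\sum_py_p-\ln Z_{\rm XY}(y)$. Then $\ln Z$ lies between $\sum_pP_p-g(y^*)$ and $\sum_pP_p-g(y)$. By (\ref{amos}),
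\[
\frac{\partial g}{\partial y_p}=1-\av{\cos\theta_p}\le\frac1{y_p}\,,
\]
whatever the other couplings are. Hence $g(y^*)-g(y)\le\sum_p\ln(y_p^*/y_p)$. From $w_n\le x^{n-1}w_1$ we get
\[
\ln\frac{y^*}{y}\le\ln\frac{1+x^2}{(1-x^2)^2}\le-3\ln(1-x^2)\le3x^2\big[1-\ln(1-x^2)\big]\le3\ell x^2\,.
\]
Therefore
\begin{equation}
0\le\sum_pR_p+\ln Z_{\rm XY}(y)-\ln Z\le3\sum_p\ell_px_p^2\,.\label{step1}
\end{equation}

\paragraph{Sum over levels.} By (\ref{dk}), $w_n/4$ is exactly the trapezoidal sum on $[k_-,k_+]$ of $f(k)=k\,\e^{-bE_k}$, with $b=n\beta$. Since $k\,dk=E\,dE$, the corresponding integral gives
\[
\bar w_n=4\int_{E_-}^{E_+}E\,\e^{-n\beta E}dE\,.
\]
The trapezoidal rule with unit step has error at most $\frac18\int|f''|dk$. Here
\[
f''=\frac kE\Big[-b\Big(3-\frac{k^2}{E^2}\Big)+\frac{b^2k^2}{E}\Big]\e^{-bE}\,,\qquad \frac{k^2}E\le\frac{k_-^2}{E_-}+2(E-E_-)\,.
\]
It follows that
\begin{equation}
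|w_n-\bar w_n|\le\frac12\int_{E_-}^\infty\!\Big[3b+\frac{b^2k_-^2}{E_-}+2b^2(E-E_-)\Big]\e^{-bE}dE=\frac12\Big(5+\frac{n\beta k_-^2}{E_-}\Big)x^n\,.\label{trap}
\end{equation}
Replacing $w_n$ by $\bar w_n$ in $y$, $P$ and $R$ gives
\begin{equation}
\begin{split}
\bar y&=16\Big[T(E+T)\e^{-\beta E}\Big]^{E_-}_{E_+}=16Mx\,,\\
\bar P&=16\Big[TE\,\chi_2(\e^{-\beta E})+T^2\chi_3(\e^{-\beta E})\Big]^{E_-}_{E_+}\,,\qquad \bar R=\bar P-\bar y\ge0\,.
\end{split}\label{bars}
\end{equation}
The case $n=1$ of (\ref{trap}), and its sum over odd $n\ge3$ with weight $4/n$, yield
\begin{align}
|y-\bar y|&\le2\lambda x\le\frac\eta8\,\bar y\,,\label{step2}\\
|R-\bar R|&\le10x^2\,{\rm artanh}\,x+\frac{2(\lambda-5)x^3}{1-x^2}\le\big[5\ell+2(\lambda-5)+1\big]x^2\,.\label{step3}
\end{align}
In the last step we used $(\lambda-5)T/E_-=k_-^2/E_-^2\le1$.

\paragraph{Relative error.} Assume $\eta\le1$, so that every $M_p\ge1$. Define
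\begin{equation}
\cG(\xi)=\sum_p\bar R_p+\ln Z_{\rm XY}(\xi\bar y)\,.\label{G}
\end{equation}
The function $Z_{\rm XY}$ increases with each coupling. Hence (\ref{step1}), (\ref{step2}) and (\ref{step3}) give
\[
\cG(1-\eta/8)-\delta\le\ln Z\le\cG(1+\eta/8)+\delta\,,
\]
where
\[
\delta=\sum_p\big[8\ell_p+2(\lambda_p-5)+1\big]x_p^2\le2\sum_p\lambda_p\ell_px_p^2\le2\eta\sum_pM_px_p^2\,.
\]
On the other hand, (\ref{lower}) shows that for $\xi\le1$
\[
\cG(\xi)\ge\xi^2\sum_p\frac{64M_p^2x_p^2}{1+8M_px_p}\ge7\xi^2\sum_pM_px_p^2\,.
\]
Thus $\delta\le\frac27\big(\frac87\big)^2\eta\,\cG(1-\eta/8)\le\frac12\eta\,\cG(1-\eta/8)$.

For $K=2$ we have $Z_{\rm XY}=I_0(y)$. The product $I_0(y)=\prod_j(1+y^2/z_j^2)$, over the positive zeros $z_j$ of the Bessel function $J_0$, shows that $\ln I_0$ is concave in $y^2$. So $\cG(\xi)$ lies between $\cG(1)$ and $\xi^2\cG(1)$. For $\eta\le1$ we also have $(1+\eta/2)(1+\eta/8)^2\le1+\eta$ and $(1-\eta/2)(1-\eta/8)^2\ge1-\eta$. We arrive at the following statement.

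\medskip\noindent
{\bf Result 3.} {\it In the planar case, for any number of spheres and whenever $\eta\le1$,}
\begin{equation}
\Big(1-\frac\eta2\Big)\cG\Big(1-\frac\eta8\Big)\le-\beta F\le\Big(1+\frac\eta2\Big)\cG\Big(1+\frac\eta8\Big)\,.
\end{equation}
{\it For two spheres,}
\begin{equation}
\Big|\frac F{\bar F}-1\Big|\le\eta\,,\qquad \bar F=-T\big[\bar P-\bar y+\ln I_0(\bar y)\big]\,.\label{two}
\end{equation}

For $k_+=\infty$, $\bar F$ is the expression (\ref{main}), and $\eta=\lambda\ell/[T(E+T)]$ with $E=E_-$. If $k_-\ge1$, then for every $r$
\[
\eta\le\frac{(5+\beta k_-)\big[1+\ln(1+T)\big]}{T^2}\,.
\]
Also $\eta\to0$ as $r\to\infty$ at fixed $T$. These are the error estimates announced in Section 1.

The formula connects two regimes:
\begin{equation}
\bar F\simeq\begin{cases}-16T^2\big[E\chi_2(\e^{-\beta E})+T\chi_3(\e^{-\beta E})\big]+\frac12T\ln(2\pi\bar y)&(\bar y\gg1)\,,\\[1mm]
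-64T^3(E+T)^2\,\e^{-2\beta E}&(\bar y\ll1)\,.\end{cases}
\end{equation}
In the first regime many strings are excited, and Gauss's law costs only a logarithm. In the second, strings occur in pairs and the decay rate doubles. At high temperature the crossover lies at $E\simeq2T\ln T$. As a check, $r=0$ and $T\to\infty$ give $F\simeq-14\zeta(3)T^3$. This is the free energy of sixteen bosonic and sixteen fermionic massless degrees of freedom on a sphere of radius $1/2$, as it should be.

Let us compare with (\ref{FSY}). Ginibre's inequality and (\ref{step1}) give $\ln I_0(y)\le\ln Z\le\ln I_0(y)+R$ for two spheres. Since the $d_k$ are integers, $w_n\le w_1^n$. Hence for small $w_1$, with no condition on $\eta$,
\begin{equation}
F=-4Tw_1^2\,\big[1+O(w_1)\big]\,.\label{dilute}
\end{equation}
At fixed sizes and temperature, $r\to\infty$ gives $F\simeq-256T(N_1N_2)^2\e^{-2\beta r}$. For $N_1=N_2=1$ this agrees with \cite{AMS}.

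The region considered in \cite{SY} has $k_-\ge1$ fixed, $r\to\infty$ and $rT\to0$. There $\beta(E_k-E_-)\ge(k-k_-)/[T(2r+1)]$, so the lowest level dominates $w_1$, uniformly in $k_+$. Then (\ref{dilute}) gives
\[
F\simeq-16k_-^2T\,\e^{-2\beta E_-}\,,\qquad \frac{F}{F_{\rm SY}}\simeq\frac{4k_-^2}{rT}\,\e^{-2\beta(E_--r)}\longrightarrow0\,.
\]
The sum over levels cannot be replaced by an integral in this region. Also, the exponent $2\beta r$ in (\ref{FSY}) comes from a reversed sign of the fermionic term. With the holonomy set to zero, the correct combination is $\chi_2$, which decays as $\e^{-\beta r}$.

\subsection{Phase Transition in a Lattice of Membranes}

Place spheres of equal size $N_0\ge D$ at the points $\zeta=Dm$, $m\in{\mathbb Z}^2$, of the orbital plane. Consider the correlator of Polyakov loops
\[
G(m)=\lim\,\av{\cos(\theta_0-\theta_m)}\,,
\]
where the limit is over increasing finite sets of spheres. By Ginibre's inequality the limit exists and is non-decreasing in $T$. The quantity $-T\ln G(m)$ is the free energy of two opposite unit charges on the spheres $0$ and $m$. A transition of XY type is the natural expectation for a $U(1)$ Polyakov loop in two dimensions \cite{SvY}, and we now establish one.

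We need one theorem on the nearest-neighbor XY model on ${\mathbb Z}^2$ with free boundary conditions. There is a finite coupling $y_c$ such that, for $y\ge y_c$, the two-point function at distance $|m|$ is at least $1/(8|m|)$. This is Theorem 1 of \cite{EL}; a power-law lower bound was first proved in \cite{FS}.

The function $\tau(T)=TD\,\e^{-D/T}$ is increasing. Define $T_1$ and $T_2$ by
\[
\tau(T_1)=\frac1{400}\,,\qquad\tau(T_2)=\frac{y_c}{15}\,.
\]
For $D\to\infty$ both satisfy $D/T=2\ln D-\ln\ln D+O(1)$. All pairs have $k_-=0$, $E_-=r$ and $\lambda=5$, so (\ref{step2}) gives
\begin{equation}
(16M-10)\,\e^{-\beta r}\le y\le\big[16T(r+T)+10\big]\e^{-\beta r}\,.\label{ybound}
\end{equation}

\paragraph{Low temperature.} We use a random-cluster expansion \cite{ES}. Since $|W|\le P$, both terms of
\[
\e^{W}=\e^{-P}+(\e^{W}-\e^{-P})
\]
are non-negative. Call a pair open when the second term is chosen. Given the angles, the pairs are open independently, with probabilities $1-\e^{-P-W}\le2P$. Given the open pairs, the weight is invariant under a rotation of each connected cluster. Hence $G(m)$ is at most the probability that an open self-avoiding path joins $0$ to $m$. Summing over paths and using the triangle inequality,
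\[
G(m)\le\e^{-|m|}\sum_{j\ge1}\rho^j\,,\qquad \rho=\sum_{v\ne0}2P_{0v}\,\e^{|v|}\,.
\]
Set $T=T_1$ and let $D\to\infty$. From $P\le y/(1-x^2)$ and (\ref{ybound}),
\[
\rho\le\big(32+o(1)\big)\,\tau\sum_{v\neq0}|v|\,\e^{|v|-\beta D(|v|-1)}\longrightarrow\frac{128\,\e}{400}<0.9\,,
\]
because only the four nearest neighbors survive. So $G(m)\le9\,\e^{-|m|}$ for large $D$.

\paragraph{High temperature.} Set $T=T_2$. For nearest neighbors $E_+-E_-\ge D$, so $M\ge TD(1-\e^{-\beta D})$. Then (\ref{ybound}) gives $y\ge(16-o(1))\tau\ge y_c$ for large $D$. Removing all other pairs and all higher harmonics can only lower $G$. Therefore $G(m)\ge1/(8|m|)$.

\paragraph{Absence of long-range order.} Following McBryan and Spencer \cite{MS}, at any $T$ we shift $\theta_v\to\theta_v+ia_v$ with
\[
a_v=\varepsilon\max\Big\{0,\ \ln\frac{1+|m|}{1+|v|}\Big\}\,,\qquad0<\varepsilon\le\frac{\beta D}2\,.
\]
For $|u|\le|v|$ we have $|a_u-a_v|\le\varepsilon|u-v|/(1+|u|)$, and the difference vanishes unless $|u|<|m|$. The shift thus stays inside the strip $|{\rm Im}\,\theta_p|<\beta r_p$, in which $W_p$ is analytic. Using ${\rm Re}\cos(\theta+ib)\le\cos\theta+b^2\e^{|b|}$, we find
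\[
\ln G(m)\le-\varepsilon\ln(1+|m|)+\varepsilon^2\sum_{|u|<|m|}\frac1{(1+|u|)^2}\sum_{v\ne u}|u-v|^2\odd4n\,w_n^{uv}\,\e^{n\beta D|u-v|/2}\,.
\]
The inner double sum converges by $w_n\le x^{n-1}w_1$ and (\ref{ybound}). The last term is therefore at most $C\varepsilon^2\ln(1+|m|)$, with $C$ independent of $\varepsilon$ and $m$. Choosing $\varepsilon\le1/(2C)$ gives $G(m)\le(1+|m|)^{-\varepsilon/2}$.

Monotonicity in $T$ extends the first two estimates, and we conclude as follows.

\medskip\noindent
{\bf Result 4.} {\it For all sufficiently large $D$, all $N_0\ge D$ and all $m\ne0$,}
\[
G(m)\le9\,\e^{-|m|}\quad(T\le T_1)\,,\qquad\quad\frac1{8|m|}\le G(m)\le(1+|m|)^{-\varepsilon/2}\quad(T\ge T_2)\,,
\]
{\it with $\varepsilon=\varepsilon(T,D)>0$. In particular, the temperature $T_c$ at which exponential decay ends satisfies $D/T_c=2\ln D-\ln\ln D+O(1)$.}
\medskip

The potential between charges thus grows at least linearly at low temperature and only logarithmically at high temperature. This transition is produced entirely by the integral over the moduli, and it is absent if they are set to zero. Our estimates do not determine the constant in the $O(1)$ term, or the form of the decay for $T_c\le T<T_2$.

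\end{document}
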